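\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\bP}{\mathbf P}
\newcommand{\Ex}{\mathrm{Exact}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title{Exact and R\'enyi Common Information: All Orders, General Alphabets, and Three Terminals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yu recently proved a single-letter formula for the exact common information of two finite-alphabet sources. We prove the corresponding formula for the R\'enyi common information of every order in $(1,\infty]$ and every source on standard Borel alphabets, with no regularity assumption. At order $\infty$ the divergence is normalized. For exact common information and exact channel synthesis, we extend Yu's formulas to all log-concave densities, and to all sources that have one countable alphabet and finite exact common information. This finiteness condition cannot be removed. Finally, we show that the formula is false for three terminals, even on finite alphabets.
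\end{abstract}

\section{Introduction}

\subsection{Common information}

Two terminals observe a common random variable and process it independently. Their aim is to output $(X^n,Y^n)$ with law $\pi^{\otimes n}$. The common information of $\pi$ is the least rate of common randomness that allows this, and its value depends on the accuracy required. Wyner \cite{Wyner} measured accuracy by normalized relative entropy and obtained $C_{\rm Wyner}(\pi)=\inf_{X-W-Y}I(X,Y;W)$.

Throughout, a \emph{source} is a probability measure $\pi$ on a product $\X\times\Y$ of standard Borel spaces, and logarithms are natural. Kumar, Li, and El Gamal \cite{KLE} allowed no error and defined
\[
G(\pi):=\inf\{H(W): W\text{ discrete},\ X-W-Y\},\qquad
C_\Ex(\pi):=\lim_{n\to\infty}\tfrac1nG(\pi^{\otimes n}).
\]
Since $G(\pi)\le G(\pi^{\otimes n})\le nG(\pi)$, the quantities $G(\pi)$ and $C_\Ex(\pi)$ are finite together.

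Yu and Tan \cite{YT18,YTcorr,YTexact} interpolated between these two problems with the R\'enyi divergence $D_\alpha$. A code of size $N$ is a uniform mixture $P^{(n)}=\frac1N\sum_{m=1}^NP_m\otimes Q_m$ of product measures on $\X^n\times\Y^n$. The \emph{R\'enyi common information} $C_\alpha(\pi)$ is the infimum of $\limsup_n\frac1n\log N$ over code sequences with $D_\alpha(P^{(n)}\|\pi^{\otimes n})\to0$. Its normalized version $\widetilde C_\alpha(\pi)\le C_\alpha(\pi)$ requires only that the divergence be $o(n)$.

On finite alphabets both quantities equal $C_{\rm Wyner}$ for $\alpha\in(0,1]$, and $C_\infty=C_\Ex$. For $\alpha\in(1,\infty)$, single-letter upper and lower bounds are known \cite{YTcorr,YuDSBS}, and the value was determined for the doubly symmetric binary source in \cite{YuDSBS}. The exact common information was found for that source in \cite{YTexact}, for Gaussian pairs in \cite{YuGauss}, and for all finite-alphabet sources by Yu \cite{Yu}. Yu also observed that his additivity and converse arguments carry over to Polish spaces. The achievability results for infinite alphabets in \cite{YTexact,YTsynth} require further regularity assumptions.

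\subsection{Distributed channel synthesis}

In channel synthesis, the common variable is split into shared randomness $K$ and a message $M$ sent by the terminal that holds $X^n$. An exact code with rates $(R_0,R)$ is a joint law of $(K,M,X^n,Y^n)$ in which $K$ is uniform on at most $e^{nR_0}$ values and independent of $X^n$, the message $M$ is discrete, and
\[
(X^n,Y^n)\sim\pi^{\otimes n},\qquad X^n-(K,M)-Y^n,\qquad H(M|K)\le nR .
\]
The closure of the set of such rate pairs is denoted by $\cR_\Ex(\pi)$. The infimum of $R_0+R$ over this region is $C_\Ex(\pi)$. The total-variation version of the problem was solved in \cite{Cuff,Bennett}. For the exact version on finite alphabets, a multi-letter formula was given in \cite{YTsynth} and a single-letter one in \cite{Yu}.

\subsection{Single-letter functionals}

For $\alpha\in(1,\infty]$ put $\alpha'=\alpha/(\alpha-1)$, with $\infty'=1$. For probability measures $P,\mu$ on $\X$ and $Q,\nu$ on $\Y$, define
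\[
J^\pi_\alpha(P,Q,\mu,\nu):=\alpha'D(P\|\mu)+\alpha'D(Q\|\nu)+D_\alpha(\mu\otimes\nu\|\pi).
\]
A \emph{decomposition} of $\pi$ is a random quadruple $W=(P_W,Q_W,\mu_W,\nu_W)$ with $\E[P_W\otimes Q_W]=\pi$. Given $W$, we draw $(X,Y)\sim P_W\otimes Q_W$. With $W$ ranging over decompositions, define
\begin{align*}
\Gamma_\alpha(\pi)&:=\inf_W\E J^\pi_\alpha(W),\\
\cR(\pi)&:=\bigcup_W\{(R_0,R)\in[0,\infty)^2: R\ge I(W;X),\ R_0+R\ge\E J^\pi_\infty(W)\}.
\end{align*}
Since $D(P\|\pi_X)\le D(P\otimes Q\|\pi)\le J_\infty^\pi$, the infimum of $R_0+R$ over $\cR(\pi)$ is $\Gamma_\infty(\pi)$.

These are dual forms of known expressions. Let $\cC(P,Q)$ be the set of couplings of $P$ and $Q$. On finite alphabets, Lemma~\ref{lem:dual} shows that the minimum of $J^\pi_\alpha$ over $(\mu,\nu)$ is
\[
\Phi^\pi_\alpha(P,Q):=\max_{T\in\cC(P,Q)}\{D(T\|\pi)-\alpha'D(T\|P\otimes Q)\},
\]
and Carath\'eodory's theorem allows $W$ to take finitely many values. Thus $\Gamma_\alpha$ is then the upper bound of \cite{YTcorr,YuDSBS}. In particular,
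\[
\Phi_\infty^\pi(P,Q)=\max_{T\in\cC(P,Q)}\E_T\log\frac1{\pi(X,Y)}-H(P)-H(Q),
\]
and Yu's result reads as follows.

\begin{prop}[{\cite[Theorems 2 and 4]{Yu}}]\label{prop:yu}
If $\X$ and $\Y$ are finite, then $C_\Ex(\pi)=\Gamma_\infty(\pi)$ and $\cR_\Ex(\pi)=\cR(\pi)$.
\end{prop}

On general alphabets, $\Gamma_\alpha(\pi)$ is the supremum of the finite-alphabet expression over all finite quantizations of $X$ and $Y$; see \eqref{eq:quant}.

\subsection{Main results}

We begin with additivity at every order.

\begin{thm}\label{thm:add}
For all sources $\pi_1,\pi_2$ and all $\alpha\in(1,\infty]$,
\[
\Gamma_\alpha(\pi_1\otimes\pi_2)=\Gamma_\alpha(\pi_1)+\Gamma_\alpha(\pi_2).
\]
\end{thm}

The matching coding theorem needs no assumption on the source.

\begin{thm}\label{thm:renyi}
For every source $\pi$,
\[
C_\alpha(\pi)=\widetilde C_\alpha(\pi)=\Gamma_\alpha(\pi)\quad(1<\alpha<\infty),\qquad
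\widetilde C_\infty(\pi)=\Gamma_\infty(\pi).
\]
\end{thm}

Remark~\ref{rem:neg} adds a short converse for negative orders. On finite alphabets, the R\'enyi common information therefore has a single-letter formula at every order in $[-\infty,\infty]$.

We next turn to exact synthesis.

\begin{thm}\label{thm:exact}
Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] at least one of $\X,\Y$ is countable;
\item[(b)] $\pi$ has a log-concave density on $\mathbb R^{d_1}\times\mathbb R^{d_2}$;
\item[(c)] $\pi$ has a positive, locally H\"older density on $\mathbb R^{d_1}\times\mathbb R^{d_2}$.
\end{enumerate}
If $G(\pi)<\infty$, which is automatic in case (b), then
\[
C_\Ex(\pi)=\Gamma_\infty(\pi),\qquad \cR_\Ex(\pi)=\cR(\pi).
\]
If $G(\pi)=\infty$, then $C_\Ex(\pi)=\infty$ and $\cR_\Ex(\pi)=\emptyset$. This second alternative occurs for a source on countable alphabets with $\Gamma_\infty(\pi)\le4\log2$.
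\end{thm}

This settles both exact problems for all discrete sources. We have not determined whether $G(\pi)<\infty$ alone suffices when both alphabets are uncountable.

Our last result concerns more terminals. For a tuple $\bP=(P_j)$ of distributions on finite alphabets, identified with their product, and a cost $c$, let
\[
\Phi_c(\bP):=\max_{T\in\cC(\bP)}\E_T\,c-\sum_jH(P_j),\qquad
\Gamma_\infty(\pi):=\inf_{\E\bP_W=\pi}\E\,\Phi_{-\log\pi}(\bP_W).
\]
Define $G$ and $C_\Ex$ by requiring all outputs to be independent given $W$. Wyner's formula extends to any number of terminals \cite{LXC}. The formula for exact common information does not.

\begin{thm}\label{thm:three}
There is a three-terminal source $\pi$, with alphabets of sizes $30$, $30$ and $3$, such that
\[
C_\Ex(\pi)\le\tfrac12\Gamma_\infty(\pi\otimes\pi)<\Gamma_\infty(\pi).
\]
\end{thm}

Adding terminals with constant outputs gives the same conclusion for any larger number of terminals.

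\section{Proof of Theorem \ref{thm:add}}

We first treat finite alphabets, using Yu's opposite-order coupling \cite{Yu}, and then pass to a limit.

\subsection{Duality}

On a finite set, the Gibbs variational principle gives
\begin{equation}\label{eq:var}
D_\alpha(S\|\pi)=\max_{T\ll S}\{D(T\|\pi)-\alpha'D(T\|S)\},\qquad 1<\alpha\le\infty .
\end{equation}
The next lemma is a form of Kantorovich duality.

\begin{lem}\label{lem:dual}
On finite alphabets, $\Phi^\pi_\alpha(P,Q)=\min_{\mu,\nu}J^\pi_\alpha(P,Q,\mu,\nu)$.
\end{lem}
\begin{IEEEproof}
For $T\in\cC(P,Q)$ we have $D(T\|\mu\otimes\nu)=D(T\|P\otimes Q)+D(P\|\mu)+D(Q\|\nu)$. Hence \eqref{eq:var} gives $\Phi_\alpha^\pi\le J_\alpha^\pi$.

For equality, assume $\Phi^\pi_\alpha(P,Q)<\infty$ and restrict to $\operatorname{supp}P\times\operatorname{supp}Q$, where $\pi$ is then positive. The function $F(T)=-\E_T\log\pi+(\alpha'-1)H(T)$ is concave, and $P\otimes Q$ is a strictly positive coupling. So the marginal constraints have Lagrange multipliers. After adding constants, we may write these as $\alpha'\log\mu$ and $\alpha'\log\nu$ for probability vectors $\mu,\nu$. Thus
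\[
\max_{\cC(P,Q)}F=\max_T\{F(T)+\alpha'\E_T\log(\mu\otimes\nu)\}-\alpha'\E_P\log\mu-\alpha'\E_Q\log\nu .
\]
The maximum on the right is $D_\alpha(\mu\otimes\nu\|\pi)$ by \eqref{eq:var}. Subtract $\alpha'(H(P)+H(Q))$ from both sides.
\end{IEEEproof}

\subsection{Superadditivity of $\Phi_\alpha$}

\begin{lem}\label{lem:super}
Let $\pi_1,\dots,\pi_n$ be finite-alphabet sources, and let $(X^n,Y^n)\sim P\otimes Q$. Then
\[
\Phi_\alpha^{\pi_1\otimes\cdots\otimes\pi_n}(P,Q)\ge\sum_{i=1}^n\E\,\Phi^{\pi_i}_\alpha\bigl(P_{X_i|X^{i-1}},Q_{Y_i|Y_{i+1}^n}\bigr).
\]
\end{lem}
\begin{IEEEproof}
Let $T_i(x_i,y_i|x^{i-1},y_{i+1}^n)$ be an optimal coupling in the $i$th term. As in \cite{Yu}, set $T=\prod_iT_i$. Summing over $y_1,\dots,y_n$ in this order gives $P$, and summing over $x_n,\dots,x_1$ gives $Q$. So $T\in\cC(P,Q)$. Summing only over $y_1,\dots,y_{i-1}$ and $x_n,\dots,x_{i+1}$ gives
\[
T(x^i,y_i^n)=P(x^{i-1})\,Q(y_{i+1}^n)\,T_i(x_i,y_i|x^{i-1},y_{i+1}^n).
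\]
Consequently the $i$th summand in
\[
D\Bigl(T\Big\|\bigotimes_i\pi_i\Bigr)-\alpha'D(T\|P\otimes Q)
=\sum_i\E_T\Bigl[\log\frac{T_i}{\pi_i}-\alpha'\log\frac{T_i}{P_{X_i|X^{i-1}}Q_{Y_i|Y_{i+1}^n}}\Bigr]
\]
equals the $i$th term in the statement.
\end{IEEEproof}

\subsection{Quantization and additivity}

Identify $\X$ and $\Y$ with Borel subsets of $\{0,1\}^{\mathbb N}$. A superscript $[m]$ denotes the image of a measure when all bits after the $m$th are set to zero.

\begin{lem}\label{lem:compact}
Let $W_l$ be random quadruples of probability measures on $\{0,1\}^{\mathbb N}$ such that $\E[P_{W_l}\otimes Q_{W_l}]\to\pi$ weakly. Let $\gamma<\infty$ and $R\le\infty$. Suppose that for every $m$,
\[
\limsup_l\E J_\alpha^{\pi^{[m]}}(W_l^{[m]})\le\gamma,\qquad
\limsup_l\E D(P_{W_l}^{[m]}\|\pi_X^{[m]})\le R .
\]
Then $\pi$ has a decomposition with $\E J^\pi_\alpha(W)\le\gamma$ and $I(W;X)\le R$.
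\end{lem}
\begin{IEEEproof}
The space of quadruples is compact and metrizable. So a subsequence converges in law to some $W$, and $\E[P_W\otimes Q_W]=\pi$. For each $m$, the two quantized functionals are nonnegative and lower semicontinuous, so their bounds pass to $W$. As $m\to\infty$ they increase to $J^\pi_\alpha(W)$ and $D(P_W\|\pi_X)$, by the convergence of R\'enyi divergences along increasing $\sigma$-algebras \cite{vEH}. Monotone convergence gives both bounds. Finally, $J_\alpha^\pi<\infty$ implies $P\otimes Q\ll\mu\otimes\nu\ll\pi$, so the four measures are almost surely carried by $\X$ and $\Y$.
\end{IEEEproof}

By data processing, quantization can only decrease $\Gamma_\alpha$ and enlarge $\cR$. Applying Lemma~\ref{lem:compact} to decompositions $W_l$ of $\pi^{[l]}$ therefore yields
\begin{equation}\label{eq:quant}
\Gamma_\alpha(\pi)=\lim_{m\to\infty}\Gamma_\alpha(\pi^{[m]}),\qquad \cR(\pi)=\bigcap_m\cR(\pi^{[m]}).
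\end{equation}

We can now prove Theorem~\ref{thm:add}. Subadditivity follows by taking products of independent decompositions. By \eqref{eq:quant}, it suffices to prove superadditivity on finite alphabets. Take a finitely valued decomposition $W$ of $\pi_1\otimes\pi_2$ and apply Lemmas~\ref{lem:dual} and~\ref{lem:super} at each value of $W$. Since $X_1-(W,Y_2)-Y_1$ and $X_2-(W,X_1)-Y_2$, the two resulting averages are at least $\Gamma_\alpha(\pi_1)$ and $\Gamma_\alpha(\pi_2)$.

\section{Proof of Theorem \ref{thm:renyi}}

\subsection{Converse}

Quantizing the outputs of a code does not increase its divergence. By \eqref{eq:quant}, we may therefore assume that the alphabets are finite. Consider codes with $\Delta_n:=D_\alpha(P^{(n)}\|\pi^{\otimes n})=o(n)$, and let $M$ be the uniform index. We have
\[
\log N+\Delta_n\ge\E D_\alpha(P_M\otimes Q_M\|\pi^{\otimes n}).
\]
For $\alpha=\infty$ this holds because $P_m\otimes Q_m\le NP^{(n)}$. For finite $\alpha$ it follows from Jensen's inequality, since $(\sum_m a_m)^\alpha\ge\sum_ma_m^\alpha$ gives
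\[
e^{(\alpha-1)\Delta_n}\ge N^{1-\alpha}\,\E\, e^{(\alpha-1)D_\alpha(P_M\otimes Q_M\|\pi^{\otimes n})}.
\]
Put $U_i=(M,X^{i-1},Y_{i+1}^n)$, so that $X_i-U_i-Y_i$. By \eqref{eq:var} and Lemma~\ref{lem:super},
\[
\frac{\log N+\Delta_n}n\ge\frac1n\sum_i\E\,\Phi^\pi_\alpha(P_{X_i|U_i},P_{Y_i|U_i}).
\]
By Lemma~\ref{lem:dual}, the right side equals $\E J^\pi_\alpha(W_n)$ for a random quadruple with $\E[P_{W_n}\otimes Q_{W_n}]=\bar\pi_n:=\frac1n\sum_iP_{X_iY_i}$. Moreover,
\[
D(\bar\pi_n\|\pi)\le\tfrac1nD(P^{(n)}\|\pi^{\otimes n})\le\Delta_n/n\to0 .
\]
Lemma~\ref{lem:compact} now gives $\widetilde C_\alpha(\pi)\ge\Gamma_\alpha(\pi)$.

\begin{rem}\label{rem:neg}
On finite alphabets, let $C_{\rm Wyner}(\sigma,t)$ be the minimum of $I(W;X,Y)$ subject to $(X,Y)\sim\sigma$ and $I(X;Y|W)\le t$. For $\alpha\in[-\infty,0)$, it is shown in \cite[Theorem 1]{YuDSBS} that
\[
\widetilde C_\alpha(\pi)\le C_\alpha(\pi)\le\sup_{\sigma\ll\pi} C_{\rm Wyner}\bigl(\sigma,(1-1/\alpha)D(\sigma\|\pi)\bigr),
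\]
and tightness is suggested there. Both inequalities are indeed equalities. The normalized criterion is equivalent to $D_{1-\alpha}(\pi^{\otimes n}\|P^{(n)})=o(n)$. Draw $(X^n,Y^n)\sim\sigma^{\otimes n}$, draw $M$ from the posterior of the code, and put $V_i=(M,X^{i-1},Y^{i-1})$. Then $\log N\ge\sum_iI(V_i;X_i,Y_i)$. The chain rule and \eqref{eq:var} give
\[
\sum_iI(X_i;Y_i|V_i)\le I(X^n;Y^n|M)\le D(\sigma^{\otimes n}\|P^{(n)})\le n(1-1/\alpha)D(\sigma\|\pi)+o(n).
\]
The claim follows by time sharing, since $C_{\rm Wyner}(\sigma,\cdot)$ is lower semicontinuous by the usual cardinality bound and compactness.
\end{rem}

\subsection{Truncated product measures}

As in \cite{YTcorr,YTexact}, codewords will be truncated product measures. The dual form tells us where to truncate, so only the law of large numbers is needed.

\begin{lem}\label{lem:typ}
Let $\gamma>\Gamma_\alpha(\pi)$. For all large $n$ there is a random product probability measure $S$ on $\X^n\times\Y^n$ with
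\[
\E S\le(1+o(1))\pi^{\otimes n},\qquad D_\alpha(S\|\pi^{\otimes n})\le n\gamma .
\]
\end{lem}
\begin{IEEEproof}
Choose a decomposition with $\alpha'(a+b)+c<\gamma$, where $a=\E D(P_W\|\mu_W)$, $b=\E D(Q_W\|\nu_W)$ and $c=\E D_\alpha(\mu_W\otimes\nu_W\|\pi)$. Take $n$ independent copies of $W$, and let $P,Q,\mu,\nu$ be the corresponding $n$-fold products. Set
\[
A=\{dP/d\mu\le e^{n(a+\epsilon)}\},\qquad B=\{dQ/d\nu\le e^{n(b+\epsilon)}\}.
\]
By the law of large numbers, there are $\eta_n\to0$ such that the event
\[
P(A)\ge1-\eta_n,\qquad Q(B)\ge1-\eta_n,\qquad D_\alpha(\mu\otimes\nu\|\pi^{\otimes n})\le n(c+\epsilon)
\]
has probability at least $1-\eta_n$. Condition on this event and let $S=P(\cdot|A)\otimes Q(\cdot|B)$. Then $\E S\le(1-\eta_n)^{-3}\pi^{\otimes n}$. Also $S\le L\,\mu\otimes\nu$ with $L=(1-\eta_n)^{-2}e^{n(a+b+2\epsilon)}$. Hence $D_\alpha(S\|\pi^{\otimes n})\le\alpha'\log L+n(c+\epsilon)\le n\gamma$ for small $\epsilon$ and large $n$.
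\end{IEEEproof}

\subsection{Achievability for finite orders}

Let $R>\gamma>\Gamma_\alpha(\pi)$, $s=\alpha-1$ and $\delta>0$. Form a code from $N=\lceil e^{nR}\rceil$ independent copies of $S$. Let $Z_1,\dots,Z_N$ be their densities with respect to $\pi^{\otimes n}$ at a given point, and let $\bar Z$ be their average. For large $n$ and almost every point, $\E Z_1\le1+\delta$ and $\E Z_1^\alpha<\infty$.

Choose $K=K(s,\delta)$ such that $(a+b)^s\le Ka^s+(1+\delta)b^s$ for all $a,b\ge0$. Since $Z_1$ is independent of $\bar Z-Z_1/N$,
\begin{align*}
\E\bar Z^\alpha=\E[Z_1\bar Z^s]&\le KN^{-s}\E Z_1^\alpha+(1+\delta)^2\E\bar Z^s\\
&\le KN^{-s}\E Z_1^\alpha+\tfrac1\alpha(1+\delta)^{2\alpha}+\tfrac s\alpha\E\bar Z^\alpha ,
\end{align*}
where the last step is Young's inequality. Rearranging and integrating against $\pi^{\otimes n}$, we obtain
\[
\E\, e^{sD_\alpha(P^{(n)}\|\pi^{\otimes n})}\le\alpha Ke^{-sn(R-\gamma)}+(1+\delta)^{2\alpha}.
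\]
As $\delta$ is arbitrary, the left side tends to $1$. Thus $C_\alpha(\pi)\le\Gamma_\alpha(\pi)$.

\subsection{Achievability for order $\infty$}

At this order the code must be controlled at all points at once. On a finite set, a union bound does this.

\begin{lem}\label{lem:chernoff}
Let $\tau$ be a measure on a finite set $\Omega$, and let $S$ be a random probability measure with $S\le L\tau$ and $\E S\le\tau$. If $0<\delta\le1$ and $N>3L\delta^{-2}\log|\Omega|$, then some $N$ realizations of $S$ have average at most $(1+\delta)\tau$.
\end{lem}
\begin{IEEEproof}
For independent samples, the Chernoff bound shows that the inequality fails at a given point with probability at most $e^{-\delta^2N/(3L)}<1/|\Omega|$.
\end{IEEEproof}

The next lemma reduces any alphabet to a finite one while losing only absolute constants.

\begin{lem}\label{lem:finite}
Let $\sigma$ be a source, and let $S$ be a random product probability measure with $S\le L\sigma$ and $\E S\le2\sigma$. Then there are finitely many product probability measures $S_1,\dots,S_r$, with finitely valued densities relative to $\sigma_X\otimes\sigma_Y$, such that
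\[
S_i\le16L\sigma,\qquad\frac1r\sum_iS_i\le48\sigma .
\]
\end{lem}
\begin{IEEEproof}
The two factors of $S$ have densities at most $L$ relative to $\sigma_X$ and $\sigma_Y$. Round these down to multiples of $1/2$, obtaining random functions $f$ and $g$, each with integral at least $1/2$. Let $p$ be the density of the absolutely continuous part of $\sigma$ relative to $\sigma_X\otimes\sigma_Y$. Then almost everywhere
\[
k(x,y):=\E[f(x)g(y)]\le2p(x,y).
\]
Also, for each realization, $p\ge1/(4L)$ almost everywhere on $\{f(x)g(y)>0\}$.

Put $\eta=1/(4L(4L+1))$. The random variables $f(x)$ lie in a separable $L^1$ space. So there is a measurable map $x\mapsto\bar x$ with finite range such that $\E|f(x)-f(\bar x)|<\eta$ outside a set of $\sigma_X$-measure less than $1/(4L)$. Choose $y\mapsto\bar y$ in the same way for $g$.

Draw independent copies $(f_i,g_i)$ and let $k_r=\frac1r\sum_{i\le r}f_i\otimes g_i$. By the strong law and Fubini's theorem, we can fix a realization, a large $r$, and sets $A,B$ whose complements have measure less than $1/(4L)$, such that:
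\begin{itemize}
\item for $x\in A$, both the mean and the empirical mean of $|f(x)-f(\bar x)|$ are less than $\eta$;
\item the same holds for $g$ and $y\in B$;
\item $|k_r-k|<\eta$ at the finitely many points $(\bar x,\bar y)$.
\end{itemize}
It follows that $|k_r-k|\le(4L+1)\eta=1/(4L)$ on $A\times B$. Where $k_r>0$ we have $p\ge1/(4L)$, so $k_r\le3p$ almost everywhere on $A\times B$. Each of $f_i1_A$ and $g_i1_B$ has integral at least $1/4$. Normalize them, and let $S_i$ be their product.
\end{IEEEproof}

Fix $\gamma>\Gamma_\infty(\pi)$ and a large $n$. By Lemma~\ref{lem:typ}, we may apply Lemma~\ref{lem:finite} with $\sigma=\pi^{\otimes n}$ and $L=e^{n\gamma}$. Taking the maximum of densities, set
\[
\tau=\max\Bigl\{\frac1r\sum_iS_i,\ \frac{S_1}L,\dots,\frac{S_r}L\Bigr\}\le48\sigma .
\]
The densities of $\tau$ and of all $S_i$ are constant on the cells of one finite partition. Apply Lemma~\ref{lem:chernoff} on the $l$th power of this partition, to $S_{i_1}\otimes\cdots\otimes S_{i_l}$ with independent uniform indices, and with parameters $\tau^{\otimes l}$, $L^l$ and $\delta=1$. We obtain a code of blocklength $nl$ and size $O(lL^l)$, whose divergence is at most $\log2+l\log48$. Other blocklengths are handled by discarding coordinates.

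As $l\to\infty$, these codes have asymptotic rate at most $\gamma$ and normalized divergence at most $(\log48)/n+o(1)$. Letting $n$ grow slowly with the blocklength proves $\widetilde C_\infty(\pi)\le\Gamma_\infty(\pi)$.

\section{Proof of Theorem \ref{thm:exact}}

Passing $X$ and $Y$ through separate channels can only enlarge $\cR_\Ex$, since the same $(K,M)$ can be used. Proposition~\ref{prop:yu} and \eqref{eq:quant} therefore give $\cR_\Ex(\pi)\subseteq\cR(\pi)$ for every source. Call $\pi$ \emph{tight} if equality holds. Minimizing $R_0+R$ shows that a tight source satisfies $C_\Ex=\Gamma_\infty$. If $G(\pi)=\infty$, then $C_\Ex(\pi)=\infty$ and $\cR_\Ex(\pi)$ is empty. It remains to prove tightness when $G(\pi)<\infty$, and to construct the example.

\subsection{Splitting and localization}

We use the splitting technique of \cite{KLE,YTexact}. Let $h$ be the binary entropy function. If $\sigma=(1-\delta)\sigma_0+\delta\sigma_1$ with $G(\sigma_1)<\infty$, then
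\begin{equation}\label{eq:split}
\cR_\Ex(\sigma)\supseteq\cR_\Ex(\sigma_0)+\bigl(0,\ h(\delta)+\delta G(\sigma_1)\bigr).
\end{equation}
To see this, take a code for $\sigma_0$ and mark each coordinate independently with probability $\delta$. Replace each marked output pair by a fresh pair with law $\sigma_1$, generated from a common variable of entropy close to $G(\sigma_1)$. Append the marks and these variables to $M$. The Markov condition is preserved, and $K$ remains independent of $X^n$.

\begin{lem}\label{lem:local}
Suppose that $G(\pi)<\infty$, and that $\pi(\cdot|E)$ is tight for rectangles $E=A\times B$ of probability arbitrarily close to $1$. Then $\pi$ is tight.
\end{lem}
\begin{IEEEproof}
Let $W$ be a decomposition witnessing $(R_0,R)\in\cR(\pi)$. Let $\theta=\pi(E)$, which we may assume is less than $1$. For a realization $(P,Q,\mu,\nu)$ of $W$, put
\[
S=P\otimes Q,\qquad t=S(E),\qquad\tau=e^{-D_\infty(\mu\otimes\nu\|\pi)}\mu\otimes\nu\le\pi .
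\]
Its cost is $J=\int\log(dS/d\tau)\,dS$. If $t>0$, condition the four measures on $A$ or $B$, and let $J'$ be the cost of the new quadruple relative to $\pi(\cdot|E)$. Since $\tau|_E/\theta\le\pi(\cdot|E)$, the log-sum inequality on $E^c$ gives
\[
tJ'\le\int_E\log\frac{dS}{d\tau}\,dS-t\log\frac t\theta\le J-(1-t)\log\frac{1-t}{1-\theta}-t\log\frac t\theta\le J .
\]
Reweighting the law of $W$ by $t/\theta$ thus gives a decomposition of $\pi(\cdot|E)$ with mean cost at most $(R_0+R)/\theta$. Its mutual information is $I(W;X\mid(X,Y)\in E)\le(I(W;X)+h(\theta))/\theta$. Hence
\[
\bigl(R_0/\theta,\ (R+h(\theta))/\theta\bigr)\in\cR(\pi(\cdot|E))=\cR_\Ex(\pi(\cdot|E)).
\]

Now fix $V$ with $X-V-Y$ and $H(V)<\infty$. The set $E^c$ is a disjoint union of two rectangles, and conditioning on a rectangle preserves the Markov chain. Therefore
\[
(1-\theta)\,G(\pi(\cdot|E^c))\le\E\Bigl[1_{E^c}(X,Y)\log\frac2{P_V(V)}\Bigr],
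\]
which tends to zero as $\theta\to1$. By \eqref{eq:split} and closedness, $(R_0,R)\in\cR_\Ex(\pi)$.
\end{IEEEproof}

\subsection{Approximation from below}

Write $\sigma=\pi(\cdot|E)$. Suppose that $\hat\sigma$ is obtained from $\sigma$ by finitely quantizing $X$ and $Y$ and then applying separate channels. By Proposition~\ref{prop:yu} and monotonicity, $\cR(\sigma)\subseteq\cR_\Ex(\hat\sigma)$. In view of \eqref{eq:split}, $\sigma$ is tight if there is a sequence of such $\hat\sigma$ with
\begin{equation}\label{eq:crit}
\sigma=(1-\delta)\hat\sigma+\delta\sigma_1,\qquad\delta\to0,\qquad\delta G(\sigma_1)\to0 .
\end{equation}
We verify this criterion in each case. Lemma~\ref{lem:local} then shows that $\pi$ is tight.

\emph{Case (a).} The criterion is symmetric in $X$ and $Y$, so let $\X$ be countable. Take $A$ finite and
\[
B=\{y:\pi(x|y)\in\{0\}\cup[\eta,1]\text{ for all }x\in A\}.
\]
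Choosing $A$ large and then $\eta$ small makes $\pi(A\times B)$ close to $1$. Given $\delta$, partition $B$ into finitely many cells, on each of which every $\pi(x|\cdot)$ with $x\in A$ either vanishes or varies by a factor of at most $1/(1-\delta)$. Obtain $\hat\sigma$ by resampling $Y$ from $\pi_Y$ within its cell. Then $(1-\delta)\hat\sigma\le\sigma$, and $G(\sigma_1)\le\log|A|$.

\emph{Cases (b) and (c).} Let $d=d_1+d_2$. Li and El Gamal \cite{LE} proved that the coordinates of any random vector with a log-concave density are conditionally independent given a discrete variable of finite entropy. So $G(\pi)<\infty$ in case (b).

Let $E$ be a large cube, and let its level-$j$ grid consist of $2^{jd}$ equal subcubes. For all large $j$, we construct an approximation $\hat\sigma_j$ of the above kind whose density is constant on these cells and which satisfies
\begin{equation}\label{eq:grid}
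(1-\delta_j)\hat\sigma_j\le\sigma,\qquad\delta_j=K2^{-\beta j},
\end{equation}
for constants $K,\beta>0$. In case (c), the density is H\"older and bounded below on $E$, so it suffices to average it over each cell.

In case (b), let $\sigma$ have density $e^{-U}$ with $U$ convex. Choose the origin in the interior of its support. Then $U\ge U_0$ everywhere, and $U\le U_1$ on a ball of some radius $r$ about the origin. Define $t$ by letting $(1-t)r$ be the cell diameter. Obtain $\hat\sigma_j$ by replacing $(tX,tY)$ with a uniform point of its cell. If $z,z'$ lie in one cell, then $z'=t(z/t)+(1-t)v$ with $|v|\le r$. By convexity,
\[
U(z')\le U(z/t)+(1-t)(U_1-U_0).
\]
Averaging the density $t^{-d}e^{-U(z/t)}$ over the cell gives $\hat\sigma_j\le t^{-d}e^{(1-t)(U_1-U_0)}\sigma$. This is \eqref{eq:grid} with $\beta=1$.

In both cases we decompose the remainder dyadically, in the manner of \cite{LE}. Fix $j$, and for $i\ge j$ let $\tau_i=\max_{j\le l\le i}(1-\delta_l)\hat\sigma_l$. These measures increase to $\sigma$, so
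\[
\delta_j\sigma_1=\sum_{i>j}(\tau_i-\tau_{i-1}).
\]
The $i$th term has mass at most $\delta_{i-1}$. It is a nonnegative combination of the uniform measures on $2^{id}$ cubes, and these are product measures. Use the level $i$ and the cube as the common variable for $\sigma_1$. Level $i$ has probability at most $2^{-\beta(i-j-1)}$, so $i-j$ has bounded mean and entropy. Thus $G(\sigma_1)=O(j)$, and \eqref{eq:crit} holds.

\subsection{A source with $\Gamma_\infty<\infty=C_\Ex$}

For $x,y\in\{-1,1\}^d$, let
\[
\sigma_d(x,y)=4^{-d}\Bigl(1+\frac{\langle x,y\rangle}{2d}\Bigr).
\]
This source has the following decomposition. With probability $1/2$, both outputs are uniform. Otherwise, choose a uniform coordinate $i$ and a uniform sign $b$, and take both outputs uniform subject to $x_i=y_i=b$. With $\mu,\nu$ uniform, this gives $\Gamma_\infty(\sigma_d)\le2\log2$.

We claim that $G(\sigma_d)\to\infty$. Suppose instead that $G(\sigma_d)<c$ for infinitely many $d$. By Markov's inequality, at most $e^{4c}$ values of the common variable carry probability at least $3/4$. So there are nonnegative functions with
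\[
k(x,y):=\sum_{i\le e^{4c}}f_i(x)g_i(y)\le1+\frac{\langle x,y\rangle}{2d},
\]
where $k$ has mean at least $3/4$ under the uniform measure. After rescaling each pair, $f_i,g_i\le2$. We can therefore partition each cube into at most $K=K(c)$ cells, so that $k$ varies by at most $1/10$ on each product of cells.

Products involving a cell of measure less than $1/(30K)$ contribute at most $\frac32\cdot\frac2{30}=\frac1{10}$ to the mean of $k$. For any other product $A\times B$, concentration on the cube shows that the Hamming distance between $A$ and $-B$ is $O_c(\sqrt d)$. Hence $k\le\frac12+\frac1{10}+o(1)$ on $A\times B$. The mean of $k$ is thus at most $\frac7{10}+o(1)$, a contradiction.

Choose $d_j$ with $G(\sigma_{d_j})\ge2^j$, and let $\pi=\sum_{j\ge1}2^{-j}\sigma_{d_j}$, with disjoint alphabets for different $j$. Conditioning on $j$ gives $G(\pi)\ge\sum_j2^{-j}G(\sigma_{d_j})=\infty$. Combining the decompositions above gives
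\[
\Gamma_\infty(\pi)\le\sum_j2^{-j}(j+2)\log2=4\log2 .
\]

\section{Proof of Theorem \ref{thm:three}}

The proofs of Lemmas~\ref{lem:dual} and~\ref{lem:typ} apply unchanged to three factors. Let $\sigma$ be a three-terminal source on a finite set $\mathcal Z$, and let $\gamma>\Gamma_\infty(\sigma)$. For fixed $\delta\in(0,1]$ and large $n$, Lemma~\ref{lem:chernoff} gives a code of size $O(ne^{n\gamma})$ with $P^{(n)}\le(1+\delta)^2\sigma^{\otimes n}$. Splitting $\sigma^{\otimes n}-(1+\delta)^{-2}P^{(n)}$ into point masses gives
\[
G(\sigma^{\otimes n})\le n\gamma+2\delta n\log|\mathcal Z|+o(n).
\]
So $C_\Ex(\sigma)\le\Gamma_\infty(\sigma)$. Taking $\sigma=\pi\otimes\pi$ proves the first inequality of the theorem.

For the strict inequality, we first violate additivity for a freely chosen cost and a linear lower bound. We then realize both by a source. This passage through a dual certificate is similar in spirit to Shor's reductions between quantum additivity questions \cite{Shor}.

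\subsection{A ternary transport inequality}

Index the terminals by $j\in\Z_3$, and let $\Omega=\Z_3^3$. For $x=(x_0,x_1,x_2)\in\Omega$, define
\[
d(x)=\begin{cases}0,&x=(t,t,t)\text{ for some }t,\\ 1/2,&x=(t,t+1,t+2)\text{ for some }t,\\ 1,&\text{otherwise},\end{cases}
\qquad d(\bP):=\min_{T\in\cC(\bP)}\E_T\,d .
\]
Let $u$ be uniform on $\Z_3$, let $\mathbf u=(u,u,u)$, and let $\omega$ be a primitive cube root of unity. Put
\[
m_j=\sum_tP_j(t)\omega^t,\qquad\xi_\pm=\frac13\sum_j\omega^{\pm j}m_j,\qquad\xi_0=\frac13\sum_jm_j .
\]

\begin{lem}\label{lem:transport}
For $\bP$ in a neighborhood of $\mathbf u$, we have $d(\bP)^2\le4|\xi_+|^2+\frac43|\xi_-|^2$.
\end{lem}
\begin{IEEEproof}
By linear programming duality, $d(\bP)$ is the maximum of $\sum_j\E_{P_j}\phi_j$ over a fixed finite family of triples satisfying $\sum_j\phi_j(x_j)\le d(x)$. For $\bP$ near $\mathbf u$, a maximizer is also optimal at $\mathbf u$, where the value is $0$. Since $\sum_j\phi_j(t)\le0$ for each $t$, this forces $\sum_j\phi_j(t)=0$. After adding constants with sum zero, we also have $\sum_t\phi_j(t)=0$. Fourier expansion on $\Z_3^2$ then gives
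\[
\phi_j(t)=F_+(t+j)+F_-(t-j),\qquad F_\pm(t)=\operatorname{Re}(\bar z_\pm\omega^t),
\]
for some complex $z_\pm$. Thus $d(\bP)=3\operatorname{Re}(\bar z_+\xi_++\bar z_-\xi_-)$. By Cauchy--Schwarz, it suffices to show that $|z_+|^2+3|z_-|^2\le4/9$.

Let $f_\pm(t)=F_\pm(t+1)-F_\pm(t)$, and set
\[
a=(\max f_+,-\min f_+),\qquad b=(\max f_-,-\min f_-),\qquad\chi(s,t)=s^2-st+t^2 .
\]
The three values of $f_\pm$ sum to zero. Hence $a$ and $b$ lie in the cone $\mathcal K=\{(s,t):s\le2t,\ t\le2s\}$, and
\[
\chi(a)=\tfrac12\sum_tf_+(t)^2=\tfrac94|z_+|^2,\qquad\chi(b)=\tfrac94|z_-|^2 .
\]
We must therefore show that $\chi(a)+3\chi(b)\le1$.

The dual constraints give two bounds. First, $\phi_j(s)-\phi_j(t)=\phi_j(s)+\sum_{l\ne j}\phi_l(t)\le1$. So $|f_+(s)+f_-(t)|\le1$ for all $s,t$, which means $a\le(1,1)-b$. Second, $3F_-(t)=\sum_j\phi_j(t+j)\le1/2$. So $F_-$ takes values in $[-1/3,1/6]$, and $b\in[0,1/2]^2$.

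In particular $(1,1)-b\in\mathcal K$. Both partial derivatives of $\chi$ are nonnegative on the convex set $\mathcal K$, so
\[
\chi(a)+3\chi(b)\le\chi((1,1)-b)+3\chi(b)=1-b_1-b_2+4\chi(b).
\]
The last expression is convex in $b$. It equals $1$ at each of the vertices $(0,0)$, $(\frac12,\frac14)$, $(\frac14,\frac12)$, $(\frac12,\frac12)$ of $\mathcal K\cap[0,\frac12]^2$, so it is at most $1$.
\end{IEEEproof}

\subsection{A linear bound that does not tensorize}

We write $(c\oplus c)(x,x')=c(x)+c(x')$.

\begin{lem}\label{lem:base}
There are functions $c,\lambda:\Omega\to\mathbb R$ such that:
\begin{enumerate}
\item[(i)] $\Phi_c(\bP)\ge\E_{\bP}\lambda$ for all $\bP$;
\item[(ii)] $\Phi_{c\oplus c}(\bP^*)<\E_{\bP^*}(\lambda\oplus\lambda)$ for some triple $\bP^*$ of distributions on $\Z_3^2$;
\item[(iii)] the numbers $v_x=e^{(\lambda(x)-c(x))/2}$ sum to less than $1$ along every axis-parallel line of $\Omega$.
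\end{enumerate}
\end{lem}
\begin{IEEEproof}
For small $\epsilon>0$, define
\[
\Theta(\bP)=(6+3\epsilon)|\xi_+|^2+(2+\epsilon)|\xi_-|^2+(1-4\epsilon)|\xi_0|^2 .
\]
The coefficients sum to $9$, so $\Theta-\sum_j|m_j|^2$ contains only terms $m_j\bar m_l$ with $j\ne l$. By independence, it equals $\E_\bP\ell$, where $\ell(x)=\Theta(\delta_x)-3$. Fix $g$ with $1/(6+3\epsilon)<g<1/6$. For small $\kappa>0$, set
\[
c=\log27-\kappa d,\qquad\lambda=-\ell-g\kappa^2 .
\]
We choose $\epsilon$ first and $\kappa$ last.

\emph{Proof of (i).} We have
\[
\Phi_c(\bP)-\E_\bP\lambda=\Psi(\bP)-\kappa d(\bP)+g\kappa^2,\qquad
\Psi:=\Theta+\sum_j\bigl(D(P_j\|u)-|m_j|^2\bigr).
\]
Taylor expansion gives $D(P_j\|u)=|m_j|^2+O(|m_j|^3)$. Since $\Theta$ is positive definite in $(m_j)$, it follows that $\Psi=(1+o(1))\Theta$ as $\bP\to\mathbf u$. By Lemma~\ref{lem:transport}, $d(\bP)^2\le4\Theta/(6+3\epsilon)$ near $\mathbf u$. So $\Psi\ge d(\bP)^2/(4g)$ on a neighborhood of $\mathbf u$ that does not depend on $\kappa$. Completing the square proves (i) there.

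For $P_j\ne u$, the strict form of Pinsker's inequality gives
\[
D(P_j\|u)>\tfrac12\|P_j-u\|_1^2\ge\|P_j-u\|_2^2=\tfrac23|m_j|^2 .
\]
The ratio $D(P_j\|u)/|m_j|^2$ tends to $1$ at $u$, so by compactness it is at least some $\theta>2/3$. Also $\Theta\ge\frac{1-4\epsilon}3\sum_j|m_j|^2$. Therefore
\[
\Psi\ge\bigl(\theta-\tfrac23-\tfrac{4\epsilon}3\bigr)\sum_j|m_j|^2 .
\]
For small $\epsilon$, this is bounded below by a positive constant outside the neighborhood. Since $d\le1$, (i) holds there too once $\kappa$ is small.

\emph{Proof of (ii).} Let $\psi_j(t,t')=\frac13-1\{t+t'+j=0\}$. We claim that
\[
\sum_j\psi_j(x_j,x'_j)\le d(x)+d(x').
\]
The left side is at most $1$. If the right side is less than $1$, then $j\mapsto x_j+x_j'+j$ has the form $t+j$ or $t+2j$. It has exactly one zero, so the left side is $0$. This proves the claim.

Take $P_j^*\propto e^{\kappa\psi_j}$. Under $u\otimes u$, each $\psi_j$ has mean $0$ and variance $2/9$. By the claim,
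\[
\Phi_{c\oplus c}(\bP^*)\le\sum_j\bigl(D(P_j^*\|u\otimes u)-\kappa\E_{P_j^*}\psi_j\bigr)
=-\sum_j\log\E_{u\otimes u}e^{\kappa\psi_j}=-\frac{\kappa^2}3+O(\kappa^3).
\]
Both marginals of $P_j^*$ are uniform, so $\E_{\bP^*}(\lambda\oplus\lambda)=-2g\kappa^2$. As $2g<1/3$, (ii) holds for small $\kappa$.

\emph{Proof of (iii).} At $\epsilon=0$, the function $\ell$ equals $-2$ on constant triples, $-1$ on $(t,t+1,t+2)$, $3$ on $(t,t-1,t-2)$, and $0$ on triples with exactly two equal entries. Every line contains two triples of the last kind. So at $\epsilon=\kappa=0$, every line sum is at most $(2+e)/\sqrt{27}<1$. The conclusion follows by continuity.
\end{IEEEproof}

\subsection{Construction of the source}

For $x\in\Omega$, let $\Sigma_x=\sum_av_{(a,x_1,x_2)}$, $s_x=v_x\Sigma_x$ and $t_x=v_x/\Sigma_x$. By Lemma~\ref{lem:base}(iii), $s_x,t_x\in(0,1)$ and
\begin{equation}\label{eq:st}
s_xt_x=e^{\lambda(x)-c(x)},\qquad\sum_{x_0}t_x=1,\qquad\sum_{x_1}s_x<1 .
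\end{equation}
Add $27$ symbols $*_x$, one for each $x\in\Omega$, to the alphabets of terminals $0$ and $1$. The boxes
\[
B_x=\{x_0,*_x\}\times\{x_1,*_x\}\times\{x_2\}
\]
are pairwise disjoint. On their union $\mathcal S\supset\Omega$, define a measure $\rho$ by
\[
\rho|_{B_x}=\bigl(s_x\delta_{x_0}+(1-s_x)\delta_{*_x}\bigr)\otimes\bigl(t_x\delta_{x_1}+(1-t_x)\delta_{*_x}\bigr)\otimes\delta_{x_2}.
\]
For $a,b\in\Z_3$, consider the lines
\[
L_{ab}=\{z\in\mathcal S:z_1=a,\ z_2=b\},\qquad L'_{ab}=\{z\in\mathcal S:z_0=a,\ z_2=b\}.
\]
By \eqref{eq:st}, $\rho(B_x)=\rho(L_{ab})=1$ and $\rho(L'_{ab})<1$. Choose $0<\beta<\min_xe^{-\lambda(x)}$ and define
\begin{equation}\label{eq:source}
\pi=\sum_{x\in\Omega}\bigl(e^{-\lambda(x)}-\beta\bigr)\rho|_{B_x}+\beta\sum_{a,b}\rho|_{L_{ab}} .
\end{equation}
Adding one constant to both $c$ and $\lambda$ preserves Lemma~\ref{lem:base} and $\rho$. By doing so and rescaling $\beta$, we may assume that $\pi$ has mass $1$. On $\Omega$ we have $\pi=e^{-\lambda}\rho=e^{-c}$. Extend $\lambda$ to $\mathcal S$ by $\lambda=\log(\rho/\pi)$.

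\subsection{Failure of additivity}

We first bound the one-letter value. A product set contained in $\mathcal S$ lies in $\Omega$, in some $B_x$, or in one of the lines. Indeed, if stars occur at both terminals, they all have the same label $x$, and the set lies in $B_x$. If stars occur only at terminal $0$, it lies in some $L_{ab}$. If they occur only at terminal $1$, it lies in some $L'_{ab}$.

If $\bP$ is supported in $\Omega$, Lemma~\ref{lem:base}(i) gives $\Phi_{-\log\pi}(\bP)\ge\E_\bP\lambda$. If $F$ is one of the boxes $B_x$ or one of the lines, then $\pi|_F$ is a product measure. For $\bP$ supported in $F$, all couplings therefore have the same cost, and
\[
\Phi_{-\log\pi}(\bP)-\E_\bP\lambda=\E_\bP\log\frac{\bP}{\rho}\ge-\log\rho(F)\ge0 .
\]
Averaging over any decomposition gives
\begin{equation}\label{eq:one}
\Gamma_\infty(\pi)\ge\E_\pi\lambda .
\end{equation}

For two letters, call $\Phi_{-\log(\pi\otimes\pi)}(\bP)-\E_\bP(\lambda\oplus\lambda)$ the \emph{excess} of $\bP$. Squaring \eqref{eq:source} writes $\pi\otimes\pi$ as a mixture of the product measures $\rho|_F\otimes\rho|_{F'}$, where $F,F'$ range over the sets $B_x$ and $L_{ab}$. As above, a product measure $\bP$ supported in $F\times F'$ has excess $D(\bP\,\|\,\rho|_F\otimes\rho|_{F'})$. So every component of this mixture has excess zero.

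We now insert $\bP^*$ as a new component with a small weight $\eta>0$. It is supported in $\Omega^2$, which is covered by the disjoint sets $L_{ab}\times L_{a'b'}$. To keep the total equal to $\pi\otimes\pi$, replace each weighted component $\beta^2\rho|_{L_{ab}}\otimes\rho|_{L_{a'b'}}$ by
\[
\beta^2\rho|_{L_{ab}}\otimes\rho|_{L_{a'b'}}-\eta\,\bP^*|_{L_{ab}\times L_{a'b'}} .
\]
This measure is positive for small $\eta$. It is still a product across the terminals, because only terminal $0$ varies on its support. After normalization it is an $O(\eta)$ perturbation of $\rho|_{L_{ab}}\otimes\rho|_{L_{a'b'}}$ with the same support, so its excess is $O(\eta^2)$.

By Lemma~\ref{lem:base}(ii), the excess of $\bP^*$ is a negative constant $-\zeta$. Using \eqref{eq:one}, we conclude that for small $\eta$,
\[
\Gamma_\infty(\pi\otimes\pi)\le2\E_\pi\lambda-\zeta\eta+O(\eta^2)<2\Gamma_\infty(\pi).
\]
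This completes the proof of Theorem~\ref{thm:three}.

\end{document}
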